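\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\de}{def}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Molecular Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A panel-and-hinge framework in $\R^d$ is made of rigid hyperplanes, some pairs of which are hinged along $(d-2)$-dimensional affine subspaces.
Tay and Whiteley conjectured that every multigraph with an infinitesimally rigid body-and-hinge realization also has an infinitesimally rigid panel-and-hinge realization.
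Katoh and Tanigawa proved this Molecular Conjecture in 2009, together with a formula for the maximum rank of the rigidity matrix.
We give a short proof of their rank formula for all multigraphs and all $d\geq 2$, using only linear algebra and a degree count.
The main step shows that a generic panel-and-hinge framework in which every hinge can rotate has no nonzero stress.
\end{abstract}

\section{Introduction}

In a \emph{body-and-hinge framework} in $\R^d$, rigid bodies are joined in pairs along $(d-2)$-dimensional affine subspaces, called \emph{hinges}, about which they may rotate relative to one another.
The bodies and hinges are the vertices and edges of a multigraph $G$, and the framework is a \emph{realization} of $G$.
Throughout, $d\geq 2$ and $D=\binom{d+1}{2}$, and $\widetilde G$ is the multigraph with $D-1$ copies of each edge of $G$.
When the hinges may be placed freely, rigidity is governed by a theorem of Tay and of Whiteley.

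\begin{proposition}[\cite{Tay,W88}]\label{prop:TW}
A multigraph $G$ has an infinitesimally rigid body-and-hinge realization in $\R^d$ exactly when $D$ edge-disjoint spanning trees can be packed in $\widetilde G$.
\end{proposition}

In a \emph{panel-and-hinge framework}, the hinges of each body are required to lie in one hyperplane, the \emph{panel} of that body.
Tay and Whiteley predicted in 1984 that this requirement does not change the answer.

\begin{conjecture}[Molecular Conjecture \cite{TW}]\label{conj}
A multigraph has an infinitesimally rigid panel-and-hinge realization in $\R^d$ whenever it has an infinitesimally rigid body-and-hinge realization in $\R^d$.
\end{conjecture}

The name comes from the case $d=3$.
There projective duality preserves infinitesimal rigidity \cite{CW} and turns coplanar hinges into concurrent ones, like the bonds at an atom.
See \cite{JJmol} for the consequences for bar-and-joint models of molecules.

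For $d=2$, Whiteley \cite{W89} obtained a partial result and Jackson and Jord\'an \cite{JJpin} proved the conjecture.
Katoh and Tanigawa \cite{KT} proved it for every $d$ and determined the maximum rank of the rigidity matrix for every multigraph.
To our knowledge, theirs is the only earlier proof in general dimension.
It first develops an inductive construction of the multigraphs that are edge-minimal for a given number of degrees of freedom, using the union of $D$ graphic matroids and splitting off.
In the hardest case it then builds $d$ special realizations and shows, by transforming their rigidity matrices, that one of them has full rank.

In this paper we prove the same rank formula (Theorem~\ref{thm:main}) by examining the generic realization directly.
Its rank cannot increase when one panel is moved, and this forces an identity between its motions and its stresses at every vertex (Lemma~\ref{lem:identity}).
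Along a path of $d$ rotating hinges whose inner vertices have degree two, the identity makes every stress vanish (Lemma~\ref{lem:chainstress}).
A minimal stressed subgraph is sparse, and if all its hinges rotate then it contains such a path.
Hence a generic framework in which every hinge rotates has no nonzero stress.
The rank formula follows by merging the panels that always move together.
No matroid theory, splitting off or inductive construction of graphs is needed, and Proposition~\ref{prop:TW} is obtained as a consequence.

Several ingredients come from earlier work.
We follow Jackson and Jord\'an \cite{JJrank} in using the deficiency and in taking the coefficients of the panels as generic parameters.
The idea of using a path of length $d$, along which a stress is constant, is due to Katoh and Tanigawa \cite[Lemma~7.13]{KT}, and our Lemma~\ref{lem:chain} is a version of their Lemma~5.6.
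Giving several vertices the same panel, as we do in Section~\ref{sec:proof}, is also their device \cite[Lemma~7.2 and Claim~7.4]{KT}.
The fact about matrices of maximum rank behind Lemma~\ref{lem:identity} is classical; see Flanders \cite{Fl} and Lov\'asz \cite{Lo}.
A kernel vector that separates the ends of every edge is used in Whiteley's proof of Laman's theorem; see \cite[Section~3.1]{CJJT}.
Our contribution is the argument of Section~\ref{subsec:rotating} and the reduction of the theorem to it.
All the borrowed steps are proved below.

Section~\ref{sec:frameworks} gives the definitions, and Section~\ref{sec:counts} contains two counting lemmas.
In Section~\ref{sec:generic} we study generic realizations and state the main theorem, whose proof is completed in Section~\ref{sec:proof}.

\section{Body-and-hinge Frameworks}\label{sec:frameworks}

We use the model of \cite{KT}.
Multigraphs are finite and have no loops.
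Let $W=\R^{d+1}$.
If $L$ is a $(d-2)$-dimensional affine subspace of $\R^d$, affinely spanned by $p_1,\dots,p_{d-1}$, its \emph{extensor} is
\[
C(L)=(p_1,1)\wedge\dots\wedge(p_{d-1},1)\in\Lambda^{d-1}W\cong\R^D .
\]
The line $\langle C(L)\rangle$ depends only on $L$, and distinct subspaces $L$ give distinct lines.

A \emph{body-and-hinge realization} $(G,\bp)$ of a multigraph $G=(V,E)$ assigns such a subspace $\bp(e)$ to each edge $e$.
It is a \emph{panel-and-hinge realization} if there are hyperplanes $\Pi(v)$, $v\in V$, with $\bp(e)\subseteq\Pi(u)\cap\Pi(v)$ for each edge $e=uv$.
It is \emph{nonparallel} if, in addition, no two of these hyperplanes are parallel or equal.

An \emph{infinitesimal motion}, or simply a \emph{motion}, is a map $S:V\to\Lambda^{d-1}W$ satisfying
\begin{equation}\label{eq:hinge}
S(u)-S(v)\in\langle C(\bp(e))\rangle\qquad\text{for each edge } e=uv .
\end{equation}
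We write $Z(G,\bp)$ for the space of motions.
Each edge imposes $D-1$ linear equations on $S$, and the matrix of all these equations is the \emph{rigidity matrix} $R(G,\bp)$.
Thus
\begin{equation}\label{eq:rank}
\rank R(G,\bp)=D|V|-\dim Z(G,\bp).
\end{equation}
The constant maps form a $D$-dimensional space of motions.
The realization is \emph{infinitesimally rigid} if it has no other motions.

\section{Deficiency and Chains}\label{sec:counts}

For a partition $\cP$ of $V$, let $d_G(\cP)$ be the number of edges whose ends lie in different parts.
The \emph{deficiency} of $\widetilde G$ is
\[
\de(\widetilde G)=\max_{\cP}\ \bigl\{D(|\cP|-1)-(D-1)d_G(\cP)\bigr\}.
\]
The partition $\{V\}$ shows that it is nonnegative.
Let $G/\cP$ be the multigraph obtained by shrinking each part to a vertex and discarding the edges inside the parts.
A partition of the vertices of $G/\cP$ lifts to a partition of $V$ with the same number of parts and of crossing edges, so
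\begin{equation}\label{eq:contract}
\de(\widetilde{G/\cP})\leq\de(\widetilde G).
\end{equation}
The first lemma is the easy half of the rank formula.

\begin{lemma}\label{lem:easy}
Every body-and-hinge realization satisfies $\dim Z(G,\bp)\geq D+\de(\widetilde G)$.
\end{lemma}

\begin{proof}
For any partition $\cP$, the maps $S$ that are constant on each part form a space of dimension $D|\cP|$.
On this space \eqref{eq:hinge} amounts to $(D-1)d_G(\cP)$ linear equations.
Hence $\dim Z(G,\bp)\geq D|\cP|-(D-1)d_G(\cP)$.
\end{proof}

A \emph{chain of length $d$} in a graph is a path $v_0v_1\dots v_d$ on $d+1$ distinct vertices such that $v_1,\dots,v_{d-1}$ have degree two in the graph.

\begin{lemma}\label{lem:chain}
Let $H$ be a connected simple graph with $n$ vertices, $m$ edges, minimum degree at least two, and no cycle of length at most $d$.
If $(D-1)m<Dn$, then $H$ has a chain of length $d$.
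\end{lemma}

\begin{proof}
If $H$ is a cycle, it has at least $d+1$ vertices and we are done.
Otherwise, let $n'\geq1$ be the number of vertices of degree at least three.
These vertices divide $H$ into $m'$ \emph{threads}, that is, paths or cycles that start and end at such vertices and whose other vertices have degree two.
We have $2m'\geq3n'$, and so $m-n=m'-n'\geq m'/3$.
Since $D-3(d-1)=(d-2)(d-3)/2\geq0$, the hypothesis gives
\[
m>D(m-n)\geq Dm'/3\geq(d-1)m'.
\]
Some thread therefore has at least $d$ edges, and if it is a cycle it has at least $d+1$.
Its first $d$ edges form a chain.
\end{proof}

\section{Generic Panel-and-hinge Realizations}\label{sec:generic}

In Sections~\ref{subsec:stress} and~\ref{subsec:rotating}, $G=(V,E)$ is a simple graph, and $N(v)$ is the set of neighbors of $v$.

\subsection{Motions and stresses}\label{subsec:stress}

Fix a \emph{generic} map $c:V\to W$, meaning that the $(d+1)|V|$ coordinates of the vectors $c_v$ are algebraically independent over $\mathbb Q$.
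A polynomial over $\mathbb Q$ that vanishes at $c$ vanishes identically.
Applied to minors, this gives the only property of $c$ that we need:
\begin{itemize}
\item[(G)] If the entries of a matrix $M(x)$ are polynomials over $\mathbb Q$ in the coordinates of $x:V\to W$, then $\rank M(x)\leq\rank M(c)$ for every $x$.
\end{itemize}
In particular, any $d+1$ or fewer of the vectors $c_v$ are linearly independent.

Give $v$ the panel $\Pi(v)=\{p\in\R^d\mid c_v\cdot(p,1)=0\}$.
By (G), any two panels have linearly independent normals.
So $\bp(uv)=\Pi(u)\cap\Pi(v)$ defines a nonparallel panel-and-hinge realization, which we call \emph{generic} and denote by $(G,c)$.
Its restriction $(H,c)$ to a subgraph $H$ is again generic.

The vectors $(p,1)$ with $p\in\bp(uv)$ span the orthogonal complement of $\langle c_u,c_v\rangle$ in $W$.
The Hodge star isomorphism $\Lambda^{d-1}W\to\Lambda^2W$ therefore sends $C(\bp(uv))$ to a nonzero multiple of $c_u\wedge c_v$.
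Through this isomorphism we regard $Z(G,c)$ as the space of maps $S:V\to\Lambda^2W$ such that
\begin{equation}\label{eq:motion}
S(u)-S(v)=\omega_{uv}\,c_u\wedge c_v\qquad(uv\in E)
\end{equation}
for some real numbers $\omega_{uv}=\omega_{vu}$.
These \emph{angular velocities} are determined by $S$.
We say that $S$ \emph{rotates} the edge $e$ if $\omega_e\neq0$.

Orient the edges arbitrarily, and consider the linear map
\[
A_c:(\Lambda^2W)^V\oplus\R^E\to(\Lambda^2W)^E,\qquad
A_c(S,\omega)=\bigl(S(u)-S(v)-\omega_{uv}\,c_u\wedge c_v\bigr)_{uv\in E}.
\]
Its kernel is isomorphic to $Z(G,c)$.
A \emph{stress} of $(G,c)$ is a linear functional $r$ on $(\Lambda^2W)^E$ that vanishes on $\im A_c$.
The component of $r$ on an oriented edge $uv$ is a functional on $\Lambda^2W$, that is, an alternating bilinear form $r_{uv}$ on $W$.
Put $r_{vu}=-r_{uv}$.
Then $r$ is a stress if and only if
\begin{equation}\label{eq:stress}
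\sum_{u\in N(v)}r_{uv}=0\quad(v\in V)
\qquad\text{and}\qquad
r_{uv}(c_u,c_v)=0\quad(uv\in E).
\end{equation}
These conditions do not depend on the orientation.
If there is no nonzero stress, then $A_c$ is surjective, and hence
\begin{equation}\label{eq:free}
\dim Z(G,c)=D|V|-(D-1)|E|.
\end{equation}

\subsection{Rotating hinges}\label{subsec:rotating}

We first record what happens when a single panel is moved.

\begin{lemma}\label{lem:identity}
Let $S$ be a motion of $(G,c)$ with angular velocities $\omega$, and let $r$ be a stress.
Then
\[
\sum_{u\in N(v)}\omega_{uv}\,r_{uv}(c_u,y)=0\qquad\text{for all } v\in V \text{ and } y\in W .
\]
\end{lemma}

\begin{proof}
Orient the edges at $v$ towards $v$, and write $A=A_c$ and $z=(S,\omega)\in\ker A$.
Replacing $c_v$ by $c_v+ty$ changes $A$ to $A+tB$ for a linear map $B$ independent of $t$.
The vector $Bz$ has component $-\omega_{uv}\,c_u\wedge y$ on each edge $uv$ at $v$, and is zero on the other edges.
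Since $r$ vanishes on $\im A$, it suffices to show that $Bz\in\im A$.

Suppose not, and let $Az_1,\dots,Az_k$ be a basis of $\im A$.
Then $Az_1,\dots,Az_k,Bz$ are linearly independent.
For small $t\neq0$, so are
\[
(A+tB)z_1,\ \dots,\ (A+tB)z_k,\quad Bz=(A+tB)(z/t).
\]
Thus $\rank(A+tB)>\rank A$, contrary to (G).
\end{proof}

\begin{lemma}\label{lem:chainstress}
If a motion of $(G,c)$ rotates every edge of a chain $v_0v_1\dots v_d$, then every stress vanishes on the edges of this chain.
\end{lemma}

\begin{proof}
Write $c_i=c_{v_i}$, and let $\omega_i\neq0$ be the angular velocity of $v_{i-1}v_i$.
Let $r$ be a stress.
By \eqref{eq:stress} at $v_1,\dots,v_{d-1}$, the forms $r_{v_{i-1}v_i}$, $1\leq i\leq d$, are all equal to one alternating form $\rho$, and $\rho(c_0,c_1)=0$.
Let $K=\{w\in W\mid\rho(w,y)=0\text{ for all }y\in W\}$.
Lemma~\ref{lem:identity} at $v_i$ says that
\[
\omega_i\,c_{i-1}-\omega_{i+1}\,c_{i+1}\in K\qquad(1\leq i\leq d-1).
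\]
It follows successively that $c_2,c_3,\dots,c_d$ lie in $K+\langle c_0,c_1\rangle$.
As $c_0,\dots,c_d$ is a basis of $W$, we obtain $W=K+\langle c_0,c_1\rangle$.
But $\rho$ restricts to zero on $\langle c_0,c_1\rangle$, so $\rho=0$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
If a motion of $(G,c)$ rotates every edge of $G$, then $(G,c)$ has no nonzero stress.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $H$ be an inclusionwise minimal subgraph such that $(H,c)$ has a nonzero stress $r$.
The given motion restricts to a motion of $(H,c)$ that rotates every edge.
We check the hypotheses of Lemma~\ref{lem:chain} for $H$.

By minimality, $H$ is connected and $r$ is nonzero on every edge of $H$.
By \eqref{eq:stress}, $H$ then has minimum degree at least two.

Let $H$ have $n$ vertices and $m$ edges, and let $e$ be one of its edges.
By minimality $(H-e,c)$ has no nonzero stress.
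Since the constant maps are motions, \eqref{eq:free} gives
\[
Dn-(D-1)(m-1)=\dim Z(H-e,c)\geq D.
\]
Hence $(D-1)m<Dn$.

Finally, suppose that $H$ has a cycle $u_1u_2\dots u_k$ with $3\leq k\leq d$.
Summing \eqref{eq:motion} around it gives $\sum_i\omega_{u_iu_{i+1}}\,c_{u_i}\wedge c_{u_{i+1}}=0$, with indices modulo $k$ and all coefficients nonzero.
This is impossible, because the vectors $c_{u_i}$ are linearly independent, and therefore so are the products $c_{u_i}\wedge c_{u_j}$ with $i<j$.

By Lemma~\ref{lem:chain}, $H$ has a chain of length $d$.
Lemma~\ref{lem:chainstress}, applied to $(H,c)$, shows that $r$ vanishes on this chain, a contradiction.
\end{proof}

\subsection{The Molecular Theorem}

We can now state the theorem of Katoh and Tanigawa.
The form below contains both Theorem~6.6 and Theorem~6.7 of \cite{KT}.

\begin{theorem}\label{thm:main}
Every multigraph $G=(V,E)$ has a panel-and-hinge realization $(G,\bp)$ in $\R^d$ with
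\[
\rank R(G,\bp)=D(|V|-1)-\de(\widetilde G).
\]
If $G$ is simple, then every generic realization has this rank; in particular, $(G,\bp)$ can be chosen nonparallel.
\end{theorem}

Before finishing the proof, we deduce Conjecture~\ref{conj}.

\begin{corollary}\label{cor}
For a multigraph $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has an infinitesimally rigid body-and-hinge realization in $\R^d$;
\item[(ii)] $\de(\widetilde G)=0$;
\item[(iii)] $G$ has an infinitesimally rigid panel-and-hinge realization in $\R^d$.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:easy} shows that (i) implies (ii).
Theorem~\ref{thm:main} and \eqref{eq:rank} show that (ii) implies (iii).
A realization as in (iii) is also one as in (i).
\end{proof}

By the theorem of Tutte \cite{Tu} and Nash-Williams \cite{NW}, a multigraph has $D$ edge-disjoint spanning trees if and only if every partition $\cP$ of its vertices is crossed by at least $D(|\cP|-1)$ edges.
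For $\widetilde G$ this is condition (ii), so we also recover Proposition~\ref{prop:TW}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By \eqref{eq:rank} and Lemma~\ref{lem:easy}, a realization has the required rank as soon as its space of motions has dimension at most $D+\de(\widetilde G)$.
We obtain this bound first for simple graphs and then for all multigraphs.

\subsection{The case where $G$ is simple}

\begin{lemma}\label{lem:simple}
If $G=(V,E)$ is simple and $c:V\to W$ is generic, then $\dim Z(G,c)\leq D+\de(\widetilde G)$.
\end{lemma}

\begin{proof}
We use induction on $|V|$.
Call $u$ and $v$ equivalent if $S(u)=S(v)$ for every motion $S$ of $(G,c)$.
Let $\cP$ be the partition into equivalence classes, and let $[v]$ be the class of $v$.

Suppose first that every class is a single vertex; this includes the case $|V|=1$.
For each edge $e$, the motions with $\omega_e=0$ form a proper subspace of $Z(G,c)$.
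A real vector space is not a finite union of proper subspaces, so some motion rotates every edge.
By Lemma~\ref{lem:key} and \eqref{eq:free},
\[
\dim Z(G,c)=D|V|-(D-1)|E|=D|\cP|-(D-1)d_G(\cP)\leq D+\de(\widetilde G).
\]

Otherwise $H=G/\cP$ has fewer vertices than $G$.
We claim that $H$ is simple.
Suppose that $uv$ and $u'v'$ are distinct edges of $G$ with $[u]=[u']\neq[v]=[v']$.
They have at least three distinct ends, and $d+1\geq3$, so $c_u\wedge c_v$ and $c_{u'}\wedge c_{v'}$ are not proportional.
For every motion $S$, the vector $S(u)-S(v)=S(u')-S(v')$ is a multiple of both and is therefore zero.
This contradicts $[u]\neq[v]$ and proves the claim.

For any map $x:V\to W$, let $Y(x)$ be the solution space of the linear system
\[
T([u])-T([v])=\omega_{uv}\,x_u\wedge x_v\qquad(uv\in E,\ [u]\neq[v]),
\]
whose unknowns are a map $T:\cP\to\Lambda^2W$ and one real number $\omega_{uv}$ for each edge between different classes.
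Every motion of $(G,c)$ is constant on each class, so $Z(G,c)$ embeds in $Y(c)$.
Now take a generic map $c':\cP\to W$ and set $x_v=c'_{[v]}$.
For this $x$ the system is exactly \eqref{eq:motion} for $(H,c')$, so $Y(x)\cong Z(H,c')$.
By (G), the induction hypothesis and \eqref{eq:contract},
\[
\dim Z(G,c)\leq\dim Y(c)\leq\dim Y(x)\leq D+\de(\widetilde H)\leq D+\de(\widetilde G).\qedhere
\]
\end{proof}

\subsection{The case where $G$ has parallel edges}

\begin{lemma}\label{lem:multi}
Every multigraph $G=(V,E)$ has a panel-and-hinge realization $(G,\bp)$ with $\dim Z(G,\bp)\leq D+\de(\widetilde G)$.
\end{lemma}

\begin{proof}
We use induction on $|V|$.
By Lemma~\ref{lem:simple}, we may assume that two vertices $a$ and $b$ are joined by at least two edges.
Let $H$ be obtained by shrinking $\{a,b\}$ to one vertex and discarding the edges between $a$ and $b$.
By induction, $H$ has a panel-and-hinge realization $(H,\bq)$ with $\dim Z(H,\bq)\leq D+\de(\widetilde H)$.

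Give both $a$ and $b$ the panel of the new vertex, and keep all other panels and all hinges of $(H,\bq)$.
To the edges between $a$ and $b$, assign distinct $(d-2)$-dimensional affine subspaces of their common panel.
This defines a panel-and-hinge realization $(G,\bp)$.
Distinct hinges have nonproportional extensors, so \eqref{eq:hinge} forces $S(a)=S(b)$ for every motion $S$.
Hence $Z(G,\bp)\cong Z(H,\bq)$, and \eqref{eq:contract} gives the bound.
\end{proof}

Lemmas~\ref{lem:simple} and~\ref{lem:multi} together prove Theorem~\ref{thm:main}.

\end{document}
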